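# The Protected Elimination Rule: Exact Proportional Representation with First-Place and Laminar Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is a long-standing open problem whether a resolute rule for ranked ballots can satisfy both Proportionality for Solid Coalitions (PSC) and candidate monotonicity. We give a partial answer for all numbers of voters, candidates and seats. We present a deterministic polynomial-time rule that satisfies Droop-PSC exactly. Under this rule, raising a winner can make her lose only if it lowers the entitlement of a set of candidates that crosses another entitled set. In particular, moving a winner from second place to first is always harmless, even when she passes another winner. Moreover, if the entitled sets are nested or disjoint, no reinforcement by any number of voters harms any winner. Both the single transferable vote and the Expanding Approvals Rule violate each of these two properties. We also give a fully monotone proportional rule for elections whose integer Droop quota is two. The unrestricted problem remains open.

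## 1 Introduction

> Interestingly enough, whether this flaw is a necessity is an open question.
> (Peters, 2024, on the non-monotonicity of STV)

Suppose that $n$ voters rank $m$ candidates and that $k$ candidates are to be elected. The standard requirement of proportional representation (PR) in this setting is *Proportionality for Solid Coalitions* (PSC), due to Dummett (1984). If $\ell$ quotas of voters rank the same set of candidates above all others, then $\ell$ members of the set must win, or all of them if there are fewer. A second basic requirement is *candidate monotonicity*: a winner who is moved up on some ballots should still win.

The single transferable vote (STV) meets the first requirement but not the second. Its failures occur in real elections (McCune and Graham-Squire, 2023). Woodall (1997) asked for a rule that keeps the proportionality of STV and is more monotonic.

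The closest earlier result is the Expanding Approvals Rule (EAR) of Aziz and Lee (2020). It satisfies PSC, and under strict preferences it protects a winner who is raised without passing another winner. Peters (2024) obtained full monotonicity by allowing the outcome to be a set of committees or a lottery. For rules that return one committee, the problem is open.

The guarantee of EAR leaves out an ordinary kind of change, in which a voter exchanges her two favourite candidates and both are winners. We show that EAR can punish this change, even when the solid coalitions have a very simple structure.

**Contributions.** We propose the *Protected Elimination Rule* (PER). It is deterministic and anonymous, runs in polynomial time, and satisfies PSC for any chosen quota from Droop to Hare.

Our main result is Proposition 5. A reinforcement can harm a winner under PER only if it lowers the entitlement of a set that overlaps another entitled set, with neither containing the other. This has two consequences.

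1. At every profile, a winner who moves from second place to first on any number of ballots remains a winner.
2. At every profile whose entitled sets are pairwise nested or disjoint, every winner survives every reinforcement. Nothing is assumed about the resulting profile.

We also show that a variant of STV is fully monotone when the quota is two votes (Proposition 6).

These results do not settle Woodall's problem. PER is not fully monotone (Example 2), and we treat only strict preferences.

## 2 Model and Axioms

### 2.1 Model

Let $N=\{1,\dots,n\}$ be the voters and let $C$ be a set of $m$ candidates. A *profile* $P$ gives each voter a linear order of $C$, which we write as a list starting with the most preferred candidate. For a given $k$ with $1\le k\le m$, a *rule* returns one committee $W\subseteq C$ of size $k$.

For nonempty $S\subseteq C$, let $V(S)$ be the set of voters whose first $|S|$ candidates are exactly the members of $S$. Let $v(S)=|V(S)|$. The *plurality score* of a candidate $c$ is $p(c)=v(\{c\})$.

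An *antichain* is a family of sets none of which contains another. Two sets *cross* if they intersect and neither contains the other. The initial segments of a ballot are nested. Hence, if $\mathcal S$ is an antichain, the groups $V(S)$ with $S\in\mathcal S$ are pairwise disjoint.

### 2.2 PR under Strict Preferences

Fix a quota $q\in(\frac n{k+1},\frac nk]$. The *entitlement* of $S$ is
$$e(S)=\min\{|S|,\lfloor v(S)/q\rfloor\}.$$

**Definition 1 ($q$-PSC).** A committee $W$ satisfies $q$-PSC if $|W\cap S|\ge e(S)$ for every nonempty $S\subseteq C$.

The choice $q=n/k$ gives Hare-PSC. The choice $q=\frac n{k+1}+\frac1{(k+1)^2}$ gives Droop-PSC. Indeed, $v(S)>\frac{\ell n}{k+1}$ implies $\ell\le k$ and $v(S)\ge\frac{\ell n+1}{k+1}\ge\ell q$.

We call $S$ an *entitled set* if $|S|\ge2$ and $e(S)\ge1$. Single candidates are excluded from this term because our rule treats them differently.

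### 2.3 Candidate Monotonicity Axioms

A profile $P'$ is a *reinforcement of $c$* in $P$ if it is obtained by moving $c$ up on any number of ballots, keeping the order of the other candidates. Primes denote quantities computed in $P'$. For every reinforcement of $c$,
$$v'(S)\ge v(S)\ \text{ if } c\in S,\qquad v'(S)\le v(S)\ \text{ if } c\notin S.\tag{1}$$

A reinforcement is *disruptive* if $e'(S)<e(S)$ for some entitled set $S$ of $P$ that crosses another entitled set of $P$.

**Definition 2.** Each of the following axioms requires that a winner $c$ at $P$ also wins at certain reinforcements $P'$ of $c$.

- *Candidate Monotonicity (CM)* covers all reinforcements.
- *Non-Disruptive Candidate Monotonicity (NDCM)* covers all reinforcements that are not disruptive.
- *First-Place Candidate Monotonicity (FCM)* covers those in which every changed ballot moves $c$ from second place to first.
- *Laminar Candidate Monotonicity (LCM)* covers all reinforcements, provided that no two entitled sets of $P$ cross.

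**Proposition 1.** CM implies NDCM, and NDCM implies both FCM and LCM. For $k=1$, LCM is equivalent to CM.

*Proof.* The first implication is immediate. Exchanging the first two candidates on a ballot changes no $v(S)$ with $|S|\ge2$, so it is never disruptive. No reinforcement is disruptive if no entitled sets cross. Finally, if $k=1$, each entitled set is supported by a strict majority. Any two such sets share a voter and are therefore nested. ∎

For comparison, *Non-Crossing Candidate Monotonicity* (NCCM) of Aziz and Lee (2020) covers reinforcements by one voter in which $c$ passes no other winner.

## 3 The Case of STV and EAR

Aziz and Lee (2020) give an election with $k=1$ in which the STV winner loses after two voters move her from second place to first. Thus STV violates FCM and LCM.

EAR starts with $j=1$ and gives every voter weight one. Each voter supports her first $j$ candidates with her current weight. If some unelected candidate has support at least $q$, the one with the highest priority is elected, and the weights of her supporters are scaled down so that their total falls by $q$. Otherwise $j$ increases. By default, priority is decided by first places, then second places, and so on.

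**Example 1 (EAR violates FCM and LCM).** Let $k=2$ and consider the following profile.

| Voters | Preferences |
|---|---|
| 1 | $a,c,b,d$ |
| 3 | $a,b,c,d$ |
| 3 | $b,c,a,d$ |
| 1 | $c,a,b,d$ |
| 3 | $d,a,b,c$ |

The default quota of EAR is $q=56/15$. The entitled sets are $\{a,b,c\}$ and $C$, which do not cross.

At $j=1$, candidate $a$ is elected and her supporters are left with weight $1/15$ each. At $j=2$, the supports of $b,c,d$ are $48/15$, $61/15$ and $3$. The outcome is $\{a,c\}$.

Now let the first voter report $c,a,b,d$. The priority order becomes $a,b,d,c$, and nobody reaches the quota at $j=1$. At $j=2$, candidate $a$ is elected by eight voters, who keep weight $8/15$ each. Candidate $b$ then has support $69/15$ and takes the second seat. So $c$ loses.

## 4 Protected Elimination Rule (PER)

At a high level, PER works as follows.

> Candidates are eliminated in increasing order of plurality score, with no transfers. A candidate is skipped if her elimination would leave some antichain of entitled sets with fewer candidates than the sum of its entitlements.

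Some antichains may be short of candidates from the start. A first phase deals with this by electing a set $F$ of candidates outright.

For $F\subseteq C$ and $|S|\ge2$, the *residual entitlement* of $S$ is
$$d_F(S)=\max\{0,\ e(S)-|S\cap F|\}.$$
Note that $d_F(S)\le|S\setminus F|$. From now on, antichains consist of sets of size at least two, and we write $d_F(\mathcal S)=\sum_{S\in\mathcal S}d_F(S)$. For $A,D\subseteq C\setminus F$, define
$$
\begin{aligned}
h_F(D)&=\max\{d_F(\mathcal S):\mathcal S\text{ is an antichain of subsets of }F\cup D\},\\
\psi_{F,A}(D)&=|A\cup D|-h_F(D),\\
r_F(A)&=\min_{D\subseteq C\setminus F}\psi_{F,A}(D).
\end{aligned}
$$
We have $h_F(\emptyset)=0$. Whenever we choose an antichain attaining $h_F(D)$, we omit members with residual entitlement zero. Its members are then entitled sets that are not contained in $F$.

A set $L\subseteq C\setminus F$ is *removable* if
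$$|D\setminus L|\ge h_F(D)\quad\text{for all }D\subseteq C\setminus F.$$
Subsets of removable sets are removable.

**Lemma 1.** Let $\mathcal S$ and $\mathcal T$ be antichains. Let $\mathcal U$ consist of the maximal members of $\mathcal S\cup\mathcal T$. Let $\mathcal L$ consist of the non-maximal members together with the members of $\mathcal S\cap\mathcal T$. Then:

(i) $\mathcal U$ and $\mathcal L$ are antichains, and together they contain each set as often as $\mathcal S$ and $\mathcal T$ do;

(ii) each member of $\mathcal L$ is contained in a member of $\mathcal S$ and in a member of $\mathcal T$.

Consequently, $h_F(D)+h_F(D')\le h_F(D\cup D')+h_F(D\cap D')$.

*Proof.* A member of $\mathcal S\cap\mathcal T$ is incomparable with all other members, so it lies in both $\mathcal U$ and $\mathcal L$. A union of two antichains has no chain of three sets, so the non-maximal members are pairwise incomparable. This gives (i). A non-maximal member of one antichain lies in a member of the other, which gives (ii).

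Now let $\mathcal S$ and $\mathcal T$ attain $h_F(D)$ and $h_F(D')$. The members of $\mathcal U$ lie in $F\cup D\cup D'$, and those of $\mathcal L$ lie in $F\cup(D\cap D')$. The inequality follows from (i). ∎

Thus $\psi_{F,A}$ is submodular. Its minimisers are closed under intersection, so it has a unique smallest minimiser.

**Algorithm 1 (PER).**

*Phase 1.*

1. Set $F\leftarrow\emptyset$.
2. Let $D$ be the smallest minimiser of $\psi_{F,\emptyset}$. If $D\neq\emptyset$, set $F\leftarrow F\cup D$ and repeat this step.

*Phase 2.*

3. Order the candidates by increasing plurality score, breaking ties by a fixed order. Set $L\leftarrow\emptyset$.
4. For each $c\notin F$ in this order, add $c$ to $L$ if $|L|<m-k$ and $L\cup\{c\}$ is removable.
5. Return $W=C\setminus L$.

When Phase 1 ends, $\psi_{F,\emptyset}$ is nonnegative, so the empty set is removable. Proposition 3 will show that $|W|=k$.

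**Proposition 2.** PER runs in polynomial time.

*Proof.* There are at most $nm$ entitled sets. The value $h_F(D)$ is the maximum weight of an antichain in a poset of at most this size, which can be computed by network flows. Step 2 and the removability test are submodular minimisation problems, and these can be solved in polynomial time, including finding the smallest minimiser. Both facts can be found in Schrijver (2003). The algorithm solves $O(m)$ such problems. ∎

The next lemma is an instance of the construction of matroids from submodular functions by Edmonds (1970). We include the short proof.

**Lemma 2.** Let $F$ be the result of Phase 1 and let $A\subseteq C\setminus F$. Every inclusion-maximal removable subset $L$ of $A$ has size $r_F(A)$.

*Proof.* For every $D$,
$$|A\cup D|\ge|L|+|D\setminus L|\ge|L|+h_F(D),$$
so $|L|\le r_F(A)$.

Call $D$ *tight* if $|D\setminus L|=h_F(D)$. The function $D\mapsto|D\setminus L|-h_F(D)$ is submodular, nonnegative, and zero at $\emptyset$. Hence the union $D^*$ of all tight sets is tight. By maximality of $L$, every member of $A\setminus L$ lies in a tight set. Therefore
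$$|A\cup D^*|=|L|+|D^*\setminus L|=|L|+h_F(D^*),$$
and so $r_F(A)\le|L|$. ∎

## 5 Proportional Representation and Candidate Monotonicity under PER

### 5.1 Proportional Representation under PER

PER never checks whether an individual candidate has a quota of first places. The following bound shows that it does not need to.

**Lemma 3.** Let $F$ be the result of Phase 1. Let $\mathcal S$ be an antichain whose members have positive residual entitlement. Let $H$ be a set of candidates outside $F\cup\bigcup\mathcal S$, each with plurality score at least $q$. Then
$$|F|+d_F(\mathcal S)+|H|\le k.$$

*Proof.* Give each voter a budget of one. We claim that at every stage of Phase 1 the voters can make payments within their budgets such that:

- each member of $F$ receives exactly $q$;
- a voter pays only for candidates in an initial segment of her ballot that is contained in $F$.

Suppose we have such payments, and let $d_F(S)>0$. Then $S\not\subseteq F$, so the voters in $V(S)$ have paid only for members of $S\cap F$. Their total unspent budget is therefore at least
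$$v(S)-q|S\cap F|\ \ge\ q\,d_F(S).\tag{2}$$

The claim holds when $F=\emptyset$. Suppose that $D$ is about to be added to $F$, and let the antichain $\mathcal T$ attain $h_F(D)$. Since $D$ is the smallest minimiser of $\psi_{F,\emptyset}$, every nonempty $X\subseteq D$ satisfies
$$h_F(D\setminus X)<h_F(D)-|X|.$$
The members of $\mathcal T$ that avoid $X$ have total residual entitlement at most $h_F(D\setminus X)$. Hence those that meet $X$ have total residual entitlement greater than $|X|$.

By Hall's theorem, we can assign each $x\in D$ to a set $T\in\mathcal T$ containing $x$, with at most $d_F(T)$ candidates assigned to each $T$. The groups $V(T)$ are disjoint, and by (2) each group can pay $q$ for every candidate assigned to it. Since $T\subseteq F\cup D$, the claim holds for $F\cup D$.

Now take the final $F$. The voters have spent $q|F|$. By (2), the disjoint groups $V(S)$ with $S\in\mathcal S$ retain at least $q\,d_F(\mathcal S)$ in total. Voters who rank a member of $H$ first have spent nothing and belong to none of these groups. Thus
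$$q\bigl(|F|+d_F(\mathcal S)+|H|\bigr)\le n<(k+1)q.\qquad∎$$

**Proposition 3.** PER returns a committee of size $k$ that satisfies $q$-PSC.

*Proof.* Let $H$ be the set of all candidates outside $F$ with plurality score at least $q$, and let $A=C\setminus(F\cup H)$. Take any $D\subseteq C\setminus F$ and an antichain $\mathcal S$ attaining $h_F(D)$. By Lemma 3,
$$
\begin{aligned}
\psi_{F,A}(D)&\ge|A|+\Bigl|H\cap\bigcup\mathcal S\Bigr|-d_F(\mathcal S)\\
&=m-|F|-\Bigl|H\setminus\bigcup\mathcal S\Bigr|-d_F(\mathcal S)\ \ge\ m-k.
\end{aligned}
$$
So $r_F(A)\ge m-k$. Phase 2 examines all of $A$ before any member of $H$. By Lemma 2, it eliminates $m-k$ candidates, all from $A$. Hence $|W|=k$, and every candidate with plurality score at least $q$ wins.

For $|S|\ge2$, removability of $L$ gives
$$|(S\setminus F)\setminus L|\ge h_F(S\setminus F)\ge e(S)-|S\cap F|.$$
Since $F\subseteq W$, we obtain $|W\cap S|\ge e(S)$. ∎

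### 5.2 Candidate Monotonicity under PER

A reinforcement changes both the entitlements and the elimination order. We separate these effects.

A *claim function* is any integer function $e$ on the sets of size at least two with $0\le e(S)\le|S|$. It need not come from a profile. Entitled sets, the functions $d_F,h_F,\psi_{F,A},r_F$, and Phase 1 are defined for claim functions as before, and Lemmas 1 and 2 still hold. Write $F(e)$ for the result of Phase 1.

**Definition 3.** Let $A\subseteq C\setminus\{c\}$, $F=F(e)$ and $B=A\setminus F$. The pair $(e,A)$ *protects* $c$ if $c\in F$, or if $c\notin F$ and at least one of the following holds:

(a) $r_F(B)\ge m-k$;

(b) some minimiser of $\psi_{F,B}$ contains $c$.

**Proposition 4.** Let $A$ be the set of candidates preceding $c$ in the elimination order. Then $c$ wins if and only if $(e,A)$ protects $c$. Moreover, for every claim function, protection is preserved when $A$ is enlarged within $C\setminus\{c\}$.

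*Proof.* We may assume $c\notin F$. The values $\psi_{F,B\cup\{c\}}(D)$ and $\psi_{F,B}(D)$ are equal if $c\in D$. Otherwise the first exceeds the second by one. Hence (b) is equivalent to $r_F(B\cup\{c\})=r_F(B)$.

By Lemma 2, Phase 2 has eliminated $\min\{r_F(B),m-k\}$ candidates when it reaches $c$. It eliminates $c$ exactly when $r_F(B)<m-k$ and $r_F(B\cup\{c\})>r_F(B)$. This proves the first statement.

Now enlarge $B$ to $B'$. Condition (a) persists because $r_F$ is nondecreasing. Suppose (b) holds. Take a maximal removable $L\subseteq B$ and extend it to a maximal removable $L'\subseteq B'$. By (b) and Lemma 2, $L\cup\{c\}$ is not removable, so neither is $L'\cup\{c\}$. Thus $L'$ is also maximal in $B'\cup\{c\}$, and (b) holds for $B'$. ∎

In the next two lemmas, primes denote functions derived from $e'$.

**Lemma 4.** Let $e$ and $e'$ be claim functions with $e'\ge e$, and with $e'(S)=e(S)$ whenever $c\notin S$. If $(e,A)$ protects $c$, then so does $(e',A)$.

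*Proof.* We may assume $c\notin F(e')$. For any $F$ not containing $c$, we have $\psi'_{F,B}(D)\le\psi_{F,B}(D)$, with equality if $c\notin D$. This gives the following observation.

$(*)$ If a minimiser $D'$ of $\psi'_{F,B}$ avoids $c$, then the two functions have the same minimum, $D'$ minimises $\psi_{F,B}$, and every minimiser of $\psi_{F,B}$ minimises $\psi'_{F,B}$.

Suppose the two runs of Phase 1 have reached the same set $F$. The smallest minimiser of $\psi'_{F,\emptyset}$ is contained in $F(e')$, so it avoids $c$. By $(*)$, it is also the smallest minimiser of $\psi_{F,\emptyset}$. By induction, $F(e)=F(e')$.

Denote this set by $F$ and let $B=A\setminus F$. If (b) holds for $e'$, we are done. Otherwise $(*)$ shows that (b) fails for $e$ and that $r'_F(B)=r_F(B)$. Then (a) holds for $e$, and hence for $e'$. ∎

**Lemma 5.** Let $S_0$ be an entitled set of $e$ that does not contain $c$ and crosses no entitled set of $e$. Let $e'$ be a claim function obtained from $e$ by lowering only $e(S_0)$. If $(e,A)$ protects $c$, then so does $(e',A)$.

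*Proof.* Throughout, $\psi'\ge\psi$. Also, if an antichain of entitled sets contains $S_0$, its other members are disjoint from $S_0$.

*Phase 1 is unchanged.* Suppose both runs have reached $F$. Let $D$ be the smallest minimiser of $\psi_{F,\emptyset}$, and let $\mathcal S$ attain $h_F(D)$. If $S_0\in\mathcal S$, then $S_0\setminus F$ is a nonempty subset of $D$, and
$$\psi_{F,\emptyset}(D\setminus S_0)\le\psi_{F,\emptyset}(D)-|S_0\setminus F|+d_F(S_0)\le\psi_{F,\emptyset}(D).$$
This contradicts the choice of $D$. Hence $S_0\notin\mathcal S$ and $\psi'_{F,\emptyset}(D)=\psi_{F,\emptyset}(D)$.

It follows that $D$ minimises $\psi'_{F,\emptyset}$. Every minimiser of $\psi'_{F,\emptyset}$ also minimises $\psi_{F,\emptyset}$, and so contains $D$. Both runs therefore choose $D$. By induction, $F(e')=F(e)$.

*Protection in Phase 2 persists.* Let $F=F(e)$ and $B=A\setminus F$. Assume $c\notin F$, and omit the subscripts $F$ and $B$. Condition (a) persists because $\psi'\ge\psi$.

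Suppose (b) holds. Let $D\ni c$ minimise $\psi$, with $\mathcal S$ attaining $h(D)$. If $S_0\notin\mathcal S$, then $\psi'(D)=\psi(D)$, so $D$ minimises $\psi'$ and we are done. Assume therefore that $S_0\in\mathcal S$.

Let $D'$ minimise $\psi'$, with $\mathcal T$ attaining $h'(D')$. It suffices to find sets $D_1\ni c$ and $D_2$ such that
$$\psi'(D_1)+\psi(D_2)\le\psi(D)+\psi'(D').\tag{3}$$
Indeed, $\psi(D_2)\ge\psi(D)$, so (3) shows that $D_1$ minimises $\psi'$.

*Case 1: some member of $\mathcal T$ strictly contains $S_0$.* Let $D_1=D\cup D'$ and $D_2=D\cap D'$, and take $\mathcal U,\mathcal L$ from Lemma 1. The set $S_0$ belongs to neither $\mathcal T$ nor $\mathcal U$, so $d$ and $d'$ agree on both of these antichains.

*Case 2: no member of $\mathcal T$ strictly contains $S_0$.* Then $\mathcal T$ splits into a family $\mathcal T_{\rm in}$ of subsets of $S_0$ and a family $\mathcal T_{\rm out}$ of sets disjoint from $S_0$. Let
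$$
\begin{aligned}
D_1&=(D\setminus S_0)\cup(D'\cap S_0),&\mathcal U&=(\mathcal S\setminus\{S_0\})\cup\mathcal T_{\rm in},\\
D_2&=(D'\setminus S_0)\cup(D\cap S_0),&\mathcal L&=\mathcal T_{\rm out}\cup\{S_0\}.
\end{aligned}
$$

In both cases $c\in D_1$, the family $\mathcal U$ is an antichain of subsets of $F\cup D_1$, and $\mathcal L$ is an antichain of subsets of $F\cup D_2$. Furthermore,
$$d'(\mathcal U)+d(\mathcal L)=d(\mathcal S)+d'(\mathcal T),$$
$$|B\cup D_1|+|B\cup D_2|=|B\cup D|+|B\cup D'|.$$
These two identities give (3). ∎

We can now prove the main result.

**Proposition 5.** For all $n$, $m$, $k$ and every $q\in(\frac n{k+1},\frac nk]$, PER satisfies NDCM.

*Proof.* Let $c$ win at $P$, and let $P'$ be a reinforcement of $c$ that is not disruptive. Let $A$ and $A'$ be the sets of candidates preceding $c$ in the two elimination orders. By (1), the plurality score of $c$ does not fall and no other score rises. Hence $A\subseteq A'$.

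By Proposition 4, $(e,A)$ protects $c$. Consider a set $S$ of size at least two with $e'(S)<e(S)$. It avoids $c$ by (1), and it crosses no entitled set of $P$ because the reinforcement is not disruptive. Lower the entitlements of these sets one at a time. No new entitled set appears, so Lemma 5 applies at each step. Therefore $(\min\{e,e'\},A)$ protects $c$.

By (1), $e'$ exceeds $\min\{e,e'\}$ only on sets containing $c$. Lemma 4 shows that $(e',A)$ protects $c$. By Proposition 4, so does $(e',A')$, and $c$ wins at $P'$. ∎

**Corollary 1.** There is a deterministic, anonymous, polynomial-time rule that satisfies Droop-PSC, FCM and LCM. For $k=1$ it satisfies CM.

The exception for disruptive reinforcements cannot be dropped for PER.

**Example 2 (PER violates CM).** Let $k=2$, use the Droop quota, and consider the following profile.

| Voters | Preferences |
|---|---|
| 1 | $a,b,d,c$ |
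| 3 | $b,a,d,c$ |
| 2 | $c,b,a,d$ |
| 2 | $b,c,a,d$ |
| 3 | $d,c,a,b$ |

Apart from $C$, the entitled sets are $\{a,b\}$, $\{b,c\}$, $\{a,b,c\}$ and $\{a,b,d\}$, with one seat each. Phase 1 elects nobody, and the elimination order is $a,c,d,b$. Once $a$ is eliminated, the antichain $\{\{a,b\},\{b,c\}\}$ prevents the elimination of $c$. The outcome is $\{b,c\}$.

Now let one voter change from $b,a,d,c$ to $b,c,a,d$. The sets $\{a,b\}$ and $\{a,b,d\}$ lose their entitlements, and the outcome is $\{b,d\}$. Since $c$ passed only losers, PER also violates NCCM.

## 6 Other Rules

### 6.1 STV with a Quota of Two

Suppose $n\le2k+1$, so that the integer Droop quota $\lfloor n/(k+1)\rfloor+1$ is at most two. With a quota of two, full monotonicity can be achieved however the solid coalitions overlap. If $n<2k$, we first add fixed dummy ballots, so we may assume $n\in\{2k,2k+1\}$.

The rule *Pairing STV* works as follows. All candidates start *open*, and an open candidate holds at most one ballot. To *place* a ballot, give it to its highest-ranked open candidate, if there is one. If she already holds a ballot, she is elected and closed, and both ballots are used up.

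First place the ballots $1,\dots,n$ in order. Then visit the candidates in a fixed order. A candidate who is still open when visited is eliminated and closed, and the ballot she held, if any, is placed.

**Proposition 6.** For $n\le2k+1$, Pairing STV elects exactly $k$ candidates and satisfies CM. Its outcome satisfies $|W\cap S|\ge\min\{|S|,\lfloor v(S)/2\rfloor\}$ for every nonempty $S\subseteq C$.

*Proof. Proportionality and size.* Let $\ell=\min\{|S|,\lfloor v(S)/2\rfloor\}$, counting the dummy ballots. Let $w$ and $o$ be the current numbers of elected and open members of $S$. Initially $w+o\ge\ell$, and only an elimination in $S$ lowers this sum.

Consider the moment just before such an elimination, and suppose $w<\ell$. No ballot of $V(S)$ has yet been placed outside $S$. At least $2(\ell-w)$ of these ballots are unused, and they are held by distinct open members of $S$. Thus $o\ge\ell-w+1$, and $w+o\ge\ell$ survives the elimination.

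At the end $o=0$, so $w\ge\ell$. Taking $S=C$ gives at least $k$ winners. There are at most $k$, because each winner uses two ballots.

*Monotonicity.* It suffices to let one voter $i$ move $c$ above the candidate $a$ immediately preceding it. Call the original run *old* and the modified run *new*. Suppose $c$ loses in the new run. We show that she loses in the old run too.

The runs coincide unless ballot $i$ is at some point placed on $a$ in the old run and on $c$ in the new run. Just before this, $c$ is open and holds no ballot, since otherwise she would win in the new run. For the same reason, she receives no further ballot in the new run.

We compare the runs from this moment until $c$ is visited. A *step* is an initial placement or a visit. The *state* of a candidate records whether she is open and which ballot she holds. It does not record why she was closed.

Say that the runs *differ at $x\ne c$* if the states of all candidates other than $x$ and $c$ agree, and $x$ holds a ballot in exactly one run. Call a ballot *stray* if it is placed in only one run at a time when the states of all candidates other than $c$ agree. A stray ballot either reaches $c$ or makes the runs differ at the candidate it reaches. Initially the runs differ at $a$.

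Suppose the runs differ at $x$, who holds a ballot in run $X$ but not in run $Y$. There are four possibilities for the next step.

- The step visits $x$. She is then closed in both runs, and her ballot is stray in $X$.
- The step places a ballot on $x$ in $X$, and $x$ is open in $Y$. The ballot reaches $x$ in both runs, which again differ at $x$.
- The step places a ballot on $x$ in $X$, and $x$ is closed in $Y$. She is then closed in both runs, and the ballot is stray in $Y$.
- Otherwise the step acts identically in both runs, which still differ at $x$.

A ballot placed identically in both runs cannot reach $c$. So $c$ can receive a ballot in the old run only if it is stray. After that, the states of all other candidates agree, and every later placement is identical in the two runs. Hence $c$ receives at most one ballot in the old run, and she loses. ∎

Following a single discrepancy through two greedy runs is familiar from the analysis of online matching (Karp, Vazirani and Vazirani, 1990). The argument does not extend directly to larger quotas, where one elimination can release several ballots.

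### 6.2 Minimal Demand Rules and Solid Coalition Refinement

Aziz and Lee (2022) characterise the PSC committees as the outcomes of rules that meet unmet entitlements in order of set size. The Solid Coalition Refinement rule of Aziz et al. (2024) combines PSC with monotonicity in the committee size. These works do not resolve the problem of candidate monotonicity.

These rules let one winner count towards every set that contains her. Phase 2 of PER is more demanding, because it adds up the entitlements of incomparable sets. This is what makes the removable sets a matroid. A related formulation appears in Halpern et al. (2026), who select rankings as paths through the lattice of subsets and require each set to be visited by as many paths as it is entitled to. Antichains are the dual objects to such path covers.

### 6.3 Non-Resolute and Probabilistic Rules

Phragmén's Ordered Method satisfies CM but not PSC (Janson, 2016). Peters (2024) turns a fractional version of it into a monotone lottery over PSC committees. He also shows that the set of all PSC committees is monotone as a non-resolute rule. These guarantees cover all reinforcements, but they do not give a monotone way to choose one committee.

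## 7 Conclusions

| | STV | EAR | PER |
|---|---|---|---|
| Droop-PSC and Hare-PSC | yes | yes | yes |
| FCM | no | no | yes |
| LCM | no | no | yes |
| NDCM | no | no | yes |
| NCCM | no | yes | no |
| CM | no | no | no |
| Polynomial time | yes | yes | yes |

*Table 1. Properties under strict preferences, with fractional reweighting for STV. The entries for STV and EAR other than FCM, LCM and NDCM are from Aziz and Lee (2020).*

We have shown that exact proportionality is compatible with monotonicity under every reinforcement that does not lower the entitlement of one of two crossing entitled sets. Any proof that PSC and CM are incompatible must therefore use a reinforcement of that kind. As Table 1 shows, the guarantees of PER and EAR are incomparable.

Crossing entitled sets appear to be uncommon in practice. Bardal et al. (2025) report that only 184 of 1070 Scottish multi-seat elections had more than one solid coalition deserving seats, although ballots in those elections may be truncated.

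Whether some resolute rule satisfies PSC and CM on all profiles remains open. Natural next cases are a quota of three votes, and the requirement that moving a winner to first place from any position is harmless.
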